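\documentclass[a4paper,12pt,reqno]{amsproc}

\usepackage{amsmath,amsfonts}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OCC}{\Omega\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sewing by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gubinelli's theorem on the existence and
uniqueness of the sewing map, with the constant $1/(2^z-2)$. The
coboundary of a function of two times, integrated over the
intermediate time, defines an operator which is invertible in H\"older
order $z>1$ and commutes with cutting an interval at a point. These
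two facts replace the comparison of Riemann sums along different
partitions. Young's integral and the integral of controlled paths
follow.
\end{abstract}

\maketitle

\section{Introduction}

The integrals of Young~\cite{young} and Lyons~\cite{lyons} are built
from a local approximation $R_{st}$ which is almost additive:
\begin{equation}
\label{eq:almost}
 |R_{st}-R_{su}-R_{ut}|\le M(t-s)^z,\qquad s\le u\le t,
\end{equation}
for some $z>1$. The main result of Gubinelli's
paper~\cite[Prop.~1]{gub}, now called the sewing lemma, says that $R$
becomes additive after subtraction of a unique correction of order
$|t-s|^z$. The purpose of this note is to prove it from the inequality
\[
 \int_0^1\bigl(\theta^z+(1-\theta)^z\bigr)\,d\theta=\frac{2}{z+1}<1
\]
and the remark that two cuts of an interval can be made in either
order.

\bigskip

The proof in~\cite{gub} uses mollifiers and Stokes' theorem. Two
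elementary arguments have since become standard. The first goes back to
Young. One removes the points of a partition one at a time, choosing
each by the pigeonhole principle, to get a bound valid for all Riemann
sums. One then compares two partitions through their common refinement
and passes to the limit; see Gubinelli and Tindel~\cite{gt}, Friz and
Hairer~\cite[Lemma~4.2]{fh}, and~\cite{fkz,clo} for recent versions.
Deya and Tindel~\cite{dt} combine this bound with a fixed dyadic grid.

The second argument, which is the closest to ours, is due to Feyel and
de La Pradelle~\cite{fp}; see also their paper with
Mokobodzki~\cite{fpm}. They iterate the operation of cutting at the
midpoint. Convergence is immediate, but the limit is at first known to
be additive only at midpoints, and this is weaker than additivity, as
$(t-s)\sin(2\pi\log_2(t-s))$ shows. So the proof continues with a
uniqueness statement for midpoint-additive functions, applies it to
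subdivisions into $k$ equal parts, deduces additivity at rational
ratios and concludes by density.

Here we average over the cutting point instead. Convergence is just as
immediate, and the second half of the argument reduces to one line,
because the averaged equation commutes with every single cut. No
sequence of partitions, counting or density argument is needed, and
existence, uniqueness and continuity of the correction all come from
the invertibility of one operator. I have not found this proof in the
literature. Its ingredients have classical relatives: the averaged
equation is a continuous form of the recurrence for the mean cost of
Quicksort~\cite{hoare}, and solving a coboundary equation by inverting
an operator which commutes with the coboundary is the scheme familiar
from Hodge theory. As in~\cite{gub}, we work with continuous functions
and H\"older bounds. Arguments with partitions also apply to
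discontinuous $R$ and to general controls, which we do not consider.

Sec.~\ref{sec:sewing} contains the statement and the whole proof. In
Sec.~\ref{sec:young} we obtain the convergence of Riemann sums and
Young's integral, and in Sec.~\ref{sec:rough} the integration theorem
for controlled paths~\cite[Theorem~1]{gub}. The deductions in these two
sections are Gubinelli's, and are included so that the construction of
the rough integral is complete. Appendix~\ref{app:formula} records a
by-product, a closed formula for the sewing map.

\section{The sewing map}
\label{sec:sewing}

Suppose that $R-Q$ is additive. Then for every $x\in[s,t]$
\[
 Q_{st}-Q_{sx}-Q_{xt}=R_{st}-R_{sx}-R_{xt}.
\]
This is a three-parameter family of equations for an unknown $Q$ which
depends on two parameters. Integration in $x$ leaves one equation for
each pair $(s,t)$. We will see that the integrated system has exactly
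one solution of order $z$, and that nothing has been lost by
integrating.

\subsection{Framework}
The notation is that of~\cite{gub}. Let $I\subseteq\RR$ be an interval,
possibly the whole line, and let $V$ be a Banach space. We write $\CC$
for the continuous functions $I\to V$ and $\OCC$ for the continuous
functions $I^2\to V$ which vanish on the diagonal. For $f\in\CC$ and
$R\in\OCC$ put
\[
 (\delta f)_{st}=f_t-f_s,\qquad (NR)_{sut}=R_{st}-R_{su}-R_{ut},
\]
so that $N\delta=0$. For functions $R$ on $I^2$ and $A$ on $I^3$, let
$\norm{R}_z$ and $\norm{A}_{\rho,\sigma}$ be the best constants in
\[
 |R_{st}|\le\norm{R}_z\,|t-s|^z,\qquad
 |A_{sut}|\le\norm{A}_{\rho,\sigma}\,|u-s|^\rho|t-u|^\sigma .
\]
For paths we write $\norm{f}_\gamma=\norm{\delta f}_\gamma$. The spaces
$\OCC^z\subset\OCC$ and $\CC^\gamma\subset\CC$ are defined by the
finiteness of these quantities. The space $\ZZ_2^z$ consists of those
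$A\in N(\OCC)$ which admit a finite decomposition
\begin{equation}
\label{eq:decomposition}
 A=\sum_{i=1}^nA_i,\qquad
 \norm{A_i}_{\rho_i,z-\rho_i}<\infty,\qquad 0<\rho_i<z .
\end{equation}
Finally, $\OCC_+$ and $\OCC_+^z$ are the analogues of $\OCC$ and
$\OCC^z$ for functions defined only when $s\le t$. For $z>0$,
$\OCC^z_+$ is a Banach space.

\subsection{Cuts and their integral}
For $u\in I$ and $R\in\OCC_+$ define the \emph{cut at $u$} by
\[
 (K_uR)_{st}=
 \begin{cases}
  R_{su}+R_{ut}&\text{if } s<u<t,\\
  R_{st}&\text{otherwise.}
 \end{cases}
\]
In both cases this equals $R_{sv}+R_{vt}$, where $v$ is the point of
$[s,t]$ nearest to $u$, so $K_uR\in\OCC_+$. Let $N_u=1-K_u$. Then
$(N_uR)_{st}$ is $(NR)_{sut}$ if $u\in[s,t]$ and is zero otherwise.
Define $L:\OCC_+\to\OCC_+$ by
\[
 (LR)_{st}=\int_s^t(NR)_{sxt}\,dx=\int_I(N_xR)_{st}\,dx .
\]

\begin{lemma}
\label{lemma:commute}
$LN_u=N_uL$ for every $u\in I$.
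\end{lemma}
\begin{proof}
Both $(K_xK_uR)_{st}$ and $(K_uK_xR)_{st}$ are the sum of $R$ over the
pieces, at most three, into which $x$ and $u$ cut $[s,t]$. Hence
$N_xN_u=N_uN_x$. Integrate in $x$. The operator $N_u$ passes through
the integral, since at each $(s,t)$ it is a finite combination of point
evaluations.
\end{proof}

\begin{lemma}
\label{lemma:invert}
If $z>1$, then $L$ is a bijection from $\OCC_+^z$ onto $\OCC_+^{z+1}$.
\end{lemma}
\begin{proof}
We have $(LQ)_{st}=(t-s)(Q-PQ)_{st}$, where
\[
 (PQ)_{st}=\frac1{t-s}\int_s^t(Q_{sx}+Q_{xt})\,dx,
 \qquad \norm{PQ}_z\le\frac{2}{z+1}\norm{Q}_z .
\]
Since $2/(z+1)<1$, the operator $1-P$ is invertible on $\OCC_+^z$.
Multiplication by $t-s$ is a bijection from $\OCC_+^z$ onto
$\OCC_+^{z+1}$.
\end{proof}

\subsection{The main result}
We first prove the sewing lemma for ordered times, which is the form
most often used today.

\begin{proposition}
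\label{prop:sewing}
Let $R\in\OCC_+$ satisfy~\eqref{eq:almost} with $z>1$. There is exactly
one $Q\in\OCC_+^z$ such that $(NQ)_{sut}=(NR)_{sut}$ for all
$s\le u\le t$.
\end{proposition}
\begin{proof}
Any such $Q$ satisfies $LQ=LR$. By~\eqref{eq:almost} we have
$LR\in\OCC_+^{z+1}$, so by Lemma~\ref{lemma:invert} this equation has
exactly one solution $Q\in\OCC_+^z$. For each $u$ the function
$N_u(R-Q)$ lies in $\OCC_+^z$, with norm at most $M+3\norm{Q}_z$, and by
Lemma~\ref{lemma:commute}
\[
 LN_u(R-Q)=N_uL(R-Q)=0 .
\]
Lemma~\ref{lemma:invert} now gives $N_u(R-Q)=0$.
\end{proof}

The statement in~\cite[Prop.~1]{gub} allows the times to come in any
order and specifies the constant.

\begin{theorem}[Gubinelli]
\label{th:main}
Let $z>1$. For each $A\in\ZZ_2^z$ the equation $NQ=A$ has exactly one
solution $Q=\Lambda A$ in $\OCC^z$. The map $\Lambda$ is linear, and
for every decomposition~\eqref{eq:decomposition}
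\[
 \norm{\Lambda A}_z\le\frac1{2^z-2}\sum_{i=1}^n\norm{A_i}_{\rho_i,z-\rho_i}.
\]
\end{theorem}
\begin{proof}
Write $A=NR$ and $M=\sum_i\norm{A_i}_{\rho_i,z-\rho_i}$.
Then~\eqref{eq:almost} holds, and Prop.~\ref{prop:sewing} gives
$Q_{st}$ for $s\le t$. Being additive, $R-Q$ equals $\delta f$ on this
set, where for a fixed $t_0\in I$ we put $f_t=(R-Q)_{t_0t}$ if
$t\ge t_0$ and $f_t=-(R-Q)_{tt_0}$ if $t\le t_0$. So $Q=R-\delta f$
extends $Q$ to an element of $\OCC$ with $NQ=A$ on all of $I^3$.

At the triple $(s,t,s)$ the equation $NQ=A$ reads
$Q_{ts}=-Q_{st}-A_{sts}$. This shows that $\norm{Q}_z<\infty$ on $I^2$.
It also shows that a solution is determined by its values for $s\le t$,
which gives uniqueness and hence linearity.

The constant is read off at the midpoint $m$ of $s$ and $t$, as
in~\cite{gub}. From $Q_{st}=Q_{sm}+Q_{mt}+A_{smt}$ we get
$\norm{Q}_z\le2^{-z}(2\norm{Q}_z+M)$, that is,
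$\norm{Q}_z\le M/(2^z-2)$.
\end{proof}

\begin{remark}
In~\cite{gub} the elements of $\OCC$ are also described as bounded.
This is automatic when $I$ is compact. When $I=\RR$ it has to be read
as local boundedness, at least for $\Lambda A$. Indeed the bounded
function $R_{st}=\sin(t-s)$ satisfies $|(NR)_{sut}|\le|u-s||t-u|$, and
the only solution of $NQ=NR$ with $\norm{Q}_2<\infty$ is
$Q_{st}=\sin(t-s)-(t-s)$.
\end{remark}

\subsection{Localization}
If $J\subset I$ is an interval, the restriction of $\Lambda A$ to $J^2$
solves the problem of Theorem~\ref{th:main} on $J$. By uniqueness it
depends only on the restriction of $A$ to $J^3$. This
is~\cite[Prop.~2]{gub}.

\section{Riemann sums and Young's integral}
\label{sec:young}

Riemann sums played no part in the construction. Their convergence is a
consequence of it.

\begin{corollary}
\label{cor:sums}
Let $R\in\OCC$ with $NR\in\ZZ_2^z$, $z>1$. Then $R-\Lambda NR=\delta f$
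for some $f\in\CC$, and for $s<t$
\[
 f_t-f_s=\lim_{|\Pi|\to0}\sum_{[u,v]\in\Pi}R_{uv},
\]
where $\Pi$ runs over the partitions of $[s,t]$ and $|\Pi|$ is the mesh.
\end{corollary}
\begin{proof}
The path $f$ was found in the proof of Theorem~\ref{th:main}. The sum
differs from $f_t-f_s$ by $\sum_{[u,v]\in\Pi}(\Lambda NR)_{uv}$, whose
norm is at most $\norm{\Lambda NR}_z\,|\Pi|^{z-1}(t-s)$.
\end{proof}

For real paths $F\in\CC^\rho$ and $X\in\CC^\gamma$ with $\rho,\gamma>0$
and $\rho+\gamma>1$, take $R_{st}=F_s\,\delta X_{st}$. Then
$(NR)_{sut}=-\delta F_{su}\,\delta X_{ut}$, so the Riemann--Stieltjes
sums converge and their limit, Young's integral, satisfies
\[
 \Bigl|\int_s^tF_u\,dX_u-F_s\,\delta X_{st}\Bigr|
 \le\frac{\norm{F}_\rho\norm{X}_\gamma}{2^{\rho+\gamma}-2}\,
 |t-s|^{\rho+\gamma}.
\]

\section{Controlled paths}
\label{sec:rough}

In this section $V$ is finite dimensional. We use Euclidean norms on
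$V$ and $V\otimes V$, and operator norms on linear maps. Fix $\gamma>0$
and a rough path, that is, a $V$-valued $X\in\CC^\gamma$ and a
$V\otimes V$-valued $\XX^2\in\OCC^{2\gamma}$ with
\[
 (N\XX^2)_{sut}=\delta X_{su}\otimes\delta X_{ut}.
\]
Put $C_X=1+\norm{X}_\gamma^2+\norm{\XX^2}_{2\gamma}$.

\begin{definition}[\cite{gub}]
Let $\eta>\gamma$. The space $\DD_X^{\gamma,\eta}$ consists of the pairs
$(Z,Z')$, with $Z$ a path in a Euclidean space and $Z'$ a path of linear
maps from $V$ to that space, such that
\[
 \norm{Z}_{D(X,\gamma,\eta)}
 =\norm{Z'}_\infty+\norm{Z'}_{\eta-\gamma}+\norm{R_Z}_\eta+\norm{Z}_\gamma
 <\infty,
\]
where $R_{Z,st}=\delta Z_{st}-Z'_s\,\delta X_{st}$.
\end{definition}

\begin{theorem}[Gubinelli]
\label{th:rough}
Let $(Z,Z'),(W,W')\in\DD_X^{\gamma,\eta}$ with $z=\gamma+\eta>1$, and
put
\[
 \Xi_{st}=Z_s\otimes\delta W_{st}+(Z'_s\otimes W'_s)\,\XX^2_{st}.
\]
Then $N\Xi\in\ZZ_2^z$, and $\int_s^tZ\otimes dW:=(\Xi-\Lambda N\Xi)_{st}$
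is additive and is the limit of the Riemann sums of $\Xi$. It agrees
with Young's integral if $\gamma>1/2$, and
\begin{equation}
\label{eq:rough}
 \Bigl|\int_s^tZ\otimes dW-\Xi_{st}\Bigr|
 \le\frac{C_X}{2^z-2}\,\norm{Z}_{D(X,\gamma,\eta)}
 \norm{W}_{D(X,\gamma,\eta)}\,|t-s|^z .
\end{equation}
On a compact interval with base point $t_0$, the bilinear map
\[
 \bigl((Z,Z'),(W,W')\bigr)\mapsto
 (Y,Y')=\Bigl(\int_{t_0}^{\,\cdot}Z\otimes dW,\;Z\otimes W'\Bigr)
\]
is continuous from $\DD_X^{\gamma,\eta}\times\DD_X^{\gamma,\eta}$ to
$\DD_X^{\gamma,\sigma}$, $\sigma=\min(2\gamma,\eta)$. Here each space is
normed by adding to its seminorm the size of the path at $t_0$.
\end{theorem}
\begin{proof}
The relation for $N\XX^2$ gives
\[
 -(N\Xi)_{sut}=\delta Z_{su}\otimes\delta W_{ut}
 -Z'_s\delta X_{su}\otimes W'_s\delta X_{ut}
 +\delta(Z'\otimes W')_{su}\,\XX^2_{ut}.
\]
Insert $\delta Z_{su}=Z'_s\delta X_{su}+R_{Z,su}$ and then
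$\delta W_{ut}=W'_u\delta X_{ut}+R_{W,ut}$ to obtain
\[
\begin{split}
 -(N\Xi)_{sut}={}&R_{Z,su}\otimes\delta W_{ut}
 +Z'_s\delta X_{su}\otimes R_{W,ut}\\
 &+Z'_s\delta X_{su}\otimes\delta W'_{su}\delta X_{ut}
 +\delta(Z'\otimes W')_{su}\,\XX^2_{ut}.
\end{split}
\]
This is a decomposition~\eqref{eq:decomposition} with exponents
$(\eta,\gamma)$, $(\gamma,\eta)$, $(\eta,\gamma)$ and
$(\eta-\gamma,2\gamma)$. The four norms add up to at most
\[
\begin{split}
 &\norm{R_Z}_\eta\norm{W}_\gamma
 +\norm{X}_\gamma\norm{Z'}_\infty\norm{R_W}_\eta
 +\norm{X}_\gamma^2\norm{Z'}_\infty\norm{W'}_{\eta-\gamma}\\
 &\qquad+\norm{\XX^2}_{2\gamma}\bigl(\norm{Z'}_\infty\norm{W'}_{\eta-\gamma}
 +\norm{Z'}_{\eta-\gamma}\norm{W'}_\infty\bigr),
\end{split}
\]
which is bounded by
$C_X\norm{Z}_{D(X,\gamma,\eta)}\norm{W}_{D(X,\gamma,\eta)}$.
Theorem~\ref{th:main} gives~\eqref{eq:rough}, and
Corollary~\ref{cor:sums} gives additivity and the convergence of the
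Riemann sums. If $2\gamma>1$, the terms containing $\XX^2$ contribute
$O(|\Pi|^{2\gamma-1})$ to these sums, so the limit is Young's integral.

For the last assertion write
\begin{align*}
 \delta Y'_{st}&=\delta Z_{st}\otimes W'_t+Z_s\otimes\delta W'_{st},\\
 R_{Y,st}&=Z_s\otimes R_{W,st}+(Z'_s\otimes W'_s)\,\XX^2_{st}
 -(\Lambda N\Xi)_{st},\\
 \delta Y_{st}&=Y'_s\,\delta X_{st}+R_{Y,st}.
\end{align*}
The terms in the three lines have orders at least $\sigma-\gamma$,
$\sigma$ and $\gamma$ respectively. On a compact interval we have
$\norm{\cdot}_\alpha\le|I|^{\beta-\alpha}\norm{\cdot}_\beta$ for
$\alpha\le\beta$, and
$\norm{Z}_\infty\le|Z_{t_0}|+|I|^\gamma\norm{Z}_\gamma$. Together with
$\norm{Y'}_\infty\le\norm{Z}_\infty\norm{W'}_\infty$
and~\eqref{eq:rough}, this yields
\[
 \norm{Y}_{D(X,\gamma,\sigma)}
 \le C\bigl(|Z_{t_0}|+\norm{Z}_{D(X,\gamma,\eta)}\bigr)
 \norm{W}_{D(X,\gamma,\eta)},
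\]
with $C$ depending only on $\gamma$, $\eta$, $|I|$ and $C_X$.
\end{proof}

\begin{remark}
In the arXiv version of~\cite{gub} the factor $C_X$ appears in the proof
of Theorem~1 but not in its statement. Some such factor is necessary.
Take $V=\RR$, $I=[0,1]$, $\gamma=1/2$, $\eta=1$, $X=Z=W=0$, $Z'_t=t$,
$W'=1$ and $\XX^2_{st}=\lambda(t-s)$. The left side of~\eqref{eq:rough}
is $|\lambda|(t-s)^2/2$, while the seminorms of $Z$ and $W$ do not
depend on $\lambda$.
\end{remark}

\appendix
\section{A closed formula}
\label{app:formula}

The operator $L$ can be inverted explicitly. This is not used above. It
expresses the integrals of Secs.~\ref{sec:young} and~\ref{sec:rough}
through absolutely convergent Lebesgue integrals. Other expressions of
that kind were obtained with fractional calculus by
Z\"ahle~\cite{zahle} and by Hu and Nualart~\cite{hn}.

\begin{proposition}
Let $A\in\ZZ_2^z$ with $z>1$, and let
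$a_{st}=\frac1{t-s}\int_s^tA_{sut}\,du$. For $s<t$,
\[
 (\Lambda A)_{st}=a_{st}+\int_s^t\frac{a_{sy}}{y-s}\,dy
 +\int_s^t\frac{a_{xt}}{t-x}\,dx
 +2\iint\limits_{s<x<y<t}\frac{a_{xy}}{(y-x)^2}\,dx\,dy .
\]
\end{proposition}
\begin{proof}
Call the right side $G_{st}$. Since $a\in\OCC_+^z$ and $z>1$, the
integrals converge absolutely. After rescaling $[s,t]$ to $[0,1]$,
dominated convergence shows that $G\in\OCC_+^z$. By Fubini's theorem,
with double integrals over $s<x<y<t$,
\begin{align*}
 \int_s^tG_{su}\,du&=\int_s^t\frac{t-s}{y-s}\,a_{sy}\,dy
 +\iint\frac{(y-x)+2(t-y)}{(y-x)^2}\,a_{xy}\,dx\,dy,\\
 \int_s^tG_{ut}\,du&=\int_s^t\frac{t-s}{t-x}\,a_{xt}\,dx
 +\iint\frac{(y-x)+2(x-s)}{(y-x)^2}\,a_{xy}\,dx\,dy .
\end{align*}
The sum of the two lines is $(t-s)(G-a)_{st}$. Hence
$(LG)_{st}=(t-s)a_{st}=(L\Lambda A)_{st}$, and Lemma~\ref{lemma:invert}
gives $G=\Lambda A$.
\end{proof}

\end{document}
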